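# The classification of existential second-order prefixes on finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when one list of existentially quantified relations and functions is at least as expressive as another on finite structures. Only three numbers matter: the maximum arity, the number of functions of that arity, and the number of relations of that arity. Expressive power is the lexicographic order on these triples. The separations hold with arbitrary built-in relations. They follow from a new circuit lower bound: for every $A$, some problem with $m$-bit witnesses needs $m-m/\log^A m$ witness bits under every polynomial-size constant-depth verifier. The collapses follow from a first-order compression theorem for witnesses. We also show that Boolean dependence atoms are strictly weaker than ordinary ones at every positive arity.

## 1. Introduction

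Ebbing, Hella, Lohmann and Virtema [7] introduced Boolean dependence logic, whose atoms quantify relations where those of dependence logic quantify functions. Their aims were to separate natural fragments of existential second-order logic (ESO) and to understand the interdefinability of functions and relations. They proved the two logics equivalent, by a translation that raises arity by one.

Behind both aims is one question: *how does expressive power depend on the supply of quantified relations and functions?* We answer it.

### Results

All structures are finite, and input vocabularies are finite and relational. A *prefix* $\sigma$ is a nonempty finite list of relation and function symbols of positive arity. The class $\mathrm{ESO}[\sigma]$ consists of the sentences $\exists\sigma\,\varphi$ with $\varphi$ first-order. For classes of sentences, $\mathcal L\le\mathcal L'$ means that, over every vocabulary, each sentence of $\mathcal L$ has an equivalent in $\mathcal L'$.

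The *type* of $\sigma$ is $(k,f,r)$, where $k$ is its maximum arity, $f$ is its number of $k$-ary functions, and $r$ is its number of $k$-ary relations. Types are ordered lexicographically.

**Theorem 1 (classification).** $\mathrm{ESO}[\sigma]\le\mathrm{ESO}[\sigma']$ if and only if $\operatorname{type}(\sigma)\le\operatorname{type}(\sigma')$.

Moreover, if $\sigma$ has maximum arity $k$, there is an $\mathrm{ESO}[\sigma]$ sentence over a vocabulary of arity $k+1$ that no prefix of smaller type can express, even with arbitrary built-in relations.

The prefix classes therefore form a chain of order type $\omega^3$. For example:

- Two binary relations express more than one.
- One binary function expresses more than any number of binary relations, and adding one binary relation to it increases its power again.
- One binary relation with any number of unary relations and functions expresses no more than the binary relation alone.

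Theorem 1 rests on two independent results.

**Theorem 2 (witness length).** Fix an integer $A\ge1$ and $0<\gamma\le1/2$. There are Boolean functions $P_m$ on $m^{1+\gamma+o(1)}$ bits that have polynomial-size constant-depth nondeterministic circuits with $m$ guess bits. Every such circuit family for $P_m$, of any constant depth and any polynomial size, uses at least $m-m/\log^A m$ guess bits for all large $m$.

**Theorem 3 (absorption).** Let $G$ be a relation or function symbol of arity $k\ge2$, and let $\bar Z$ be symbols of smaller arity. For every first-order $\varphi$ there is a first-order $\psi$ with $\exists G\,\exists\bar Z\,\varphi\equiv\exists G\,\psi$. No built-in relations are needed.

Let $\mathcal D(k,j)$ consist of the dependence logic sentences with at most $j$ occurrences of atoms ${=}(\bar x,y)$, each with $|\bar x|\le k$. Let $\mathcal D(k)=\bigcup_j\mathcal D(k,j)$. Define $\mathcal{BD}(k,j)$ and $\mathcal{BD}(k)$ likewise for Boolean dependence logic.

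**Theorem 4 (dependence atoms).** For all $k,j\ge1$,
$$\mathcal{BD}(k)<\mathcal D(k)<\mathcal{BD}(k+1),$$
$$\mathcal{BD}(k,j)<\mathcal{BD}(k,j+1),\qquad \mathcal D(k,j)<\mathcal D(k,j+1).$$
The separations hold with arbitrary built-in relations. Those in the first line are witnessed by sentences with one dependence atom.

In particular, the increase of arity in [7] is unavoidable.

### Previous results

Ajtai [1] proved that the parity of a $(k+1)$-ary relation cannot be expressed with $k$-ary existential quantifiers. Durand and Kontinen [4] transferred this arity hierarchy to dependence logic. Even with optimal bounds [11, 13], parity arguments lose a polylogarithmic factor in witness length, so they do not distinguish prefixes of the same arity.

At arity one, Otto [16] proved that the number of set quantifiers gives a strict hierarchy. Connectivity separates sets from unary functions, also on ordered graphs [6, 8, 19]. To my knowledge, the hierarchy within each higher arity, the hierarchy at arity one with arbitrary built-in relations, and Theorem 3 are new.

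The closest circuit results descend from Rossman's clique bound [18]. Amano [2] showed that exhaustive search for constant-size hypercliques is nearly optimal in constant depth. Chukhin [3] recently extended this to growing hypercliques. For hypercliques of subpolynomial size, he obtains the exponent of exhaustive search up to a constant factor arbitrarily close to one. He also treats polynomial sizes, in a range that depends on the depth.

Sections 2 and 3 use a variant of this method, in a monomial form close to Chukhin's. Theorem 1 needs one problem with polynomial witness length that works against all depths with relative error $o(1/\log m)$. The direct method loses more than this. The new argument in Section 4 achieves any inverse polylogarithmic error.

We do not settle the arity hierarchy over a *fixed* vocabulary, which goes back to Fagin [9]. Lowering $k+1$ to $k$ in Theorem 1 would prove a superlinear circuit lower bound for NP, because built-in relations and $k$-ary relation quantifiers can simulate circuits of size $O(n^k)$.

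### Conventions and quoted facts

Logarithms are to base two. Circuits have unbounded fan-in AND and OR gates over literals and constants, and size counts gates and wires. A circuit with $w$ guess bits computes $\bigvee_{u\in\{0,1\}^w}C_u$, where $C_u$ is obtained by fixing the guess to $u$.

We use three known facts.

**(F1) Switching** [11, 12]. Let $g$ have a circuit of depth $d$ and size $S\ge4$. Leave each variable free independently with probability $p$, and fix the others uniformly. The restricted function has decision-tree depth at least $s$ with probability at most $(p\Lambda)^s$. Here $\Lambda=c_d(\log S)^d\ge1$, and $c_d$ depends only on $d$.

**(F2) Linear extractors** (Trevisan's extractor [20], built from a linear code). For large $b$ and $1\le e\le b^{1/6}$, there are $L=b^{O(1)}$ linear maps $E_1,\dots,E_L:\mathbb F_2^b\to\mathbb F_2^e$ with the following property. If $v$ is uniform on a set of size at least $2^{\sqrt b}$ and $s\in[L]$ is independent and uniform, then $E_s(v)$ is within statistical distance $1/b$ of uniform.

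**(F3) Arithmetic** [5, 14]. On $\{0,\dots,n-1\}$ with $<$ and $\mathrm{BIT}$, first-order logic defines addition, multiplication and division with remainder on $O(\log n)$-bit numbers, represented by tuples. It also defines the parity of $(\log n)^{O(1)}$ definable bits.

## 2. Tools for the lower bounds

In Sections 2–4, circuits have constant depth and size $S=m^{O(1)}$, and $m$ is large. Thus $\Lambda=(\log m)^{O(1)}$.

Degrees refer to multilinear polynomials over $\mathbb F_2$. For a set $H$ of coordinates, put
$$D_Hg(x)=\bigoplus_{J\subseteq H}g(x\oplus 1_J).$$
This is the coefficient of $\prod_{i\in H}v_i$ in the polynomial $v\mapsto g(x\oplus v)$.

For a circuit $C$, let $\mathcal G(C)$ consist of the functions obtained by taking a gate and keeping an initial segment of its inputs. There are at most $S$ of them, and each has a circuit no larger or deeper than $C$.

**Lemma 5.** Suppose $C$ has degree greater than $r\ge1$ on a subcube $Q$. Then there are $g\in\mathcal G(C)$ and a set $H$ of free coordinates of $Q$ such that $r<|H|\le2r$ and $D_Hg=1$ everywhere on $Q$.

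*Proof.* Evaluate $C$ by feeding each gate its inputs one at a time. Literals have degree at most one. The AND or OR of two functions has degree at most the sum of their degrees. Hence the first intermediate function $g$ whose degree on $Q$ exceeds $r$ has degree at most $2r$ there.

Let $H$ be the variable set of a monomial of maximum degree in $g|_Q$. No other monomial contains $H$, so $D_Hg=1$ on $Q$. ∎

For $g$ on $N$ variables, let $B_j(g,x)$ count the $j$-sets $H$ with $D_Hg(x)=1$.

**Lemma 6.** Let $g$ be as in (F1), and let $x$ be uniform.

(a) $\mathbb E\,B_j(g,x)\le2(4\Lambda)^j$.

(b) With probability at least $1-2^{-2m}$, every $j\le3m$ with $N^j\le2^m$ satisfies $B_j(g,x)\le2(4\Lambda)^j\binom{3m}{j}$.

*Proof.* A function of decision-tree depth $s$ has at most $2^j\binom sj$ monomials of degree $j$. This follows by induction from $g=g_0+v(g_0+g_1)$, where $v$ is the first variable queried.

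Let $U$ contain each coordinate independently with probability $p=1/(2\Lambda)$. Let $s(x,U)$ be the decision-tree depth of $v\mapsto g(x\oplus v)$ on $\{0,1\}^U$. For fixed $x$, the expected number of degree-$j$ monomials of this function is $p^jB_j(g,x)$.

By (F1), $\Pr[s(x,U)\ge s]\le2^{-s}$. Since $\sum_s\binom sj2^{-s}=2$, part (a) follows.

By Markov's inequality, all but a $2^{-2m}$ fraction of the $x$ satisfy $\Pr_U[s(x,U)\ge3m]\le2^{-m}$. For these $x$,
$$p^jB_j(g,x)\le2^j\binom{3m}{j}+2^{-m}N^j,$$
which gives (b). ∎

Both of our hard problems ask whether some $y\in\{0,1\}^m$ satisfies $M=8m$ constraints. Constraint $i$ reads the substring $y|\Gamma_i$ at a fixed tuple $\Gamma_i\in[m]^b$, called its *scope*.

**Lemma 7.** For $0<\varepsilon<1$, the scopes can be chosen so that any $t=\lceil7m/(\varepsilon b)\rceil$ of them together omit fewer than $\varepsilon m$ variables.

*Proof.* Choose all entries independently and uniformly. Take a union bound over sets of constraints and sets of omitted variables. The failure probability is at most $2^{M+m}(1-\varepsilon)^{bt}\le2^{9m}e^{-7m}<1$. ∎

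In both problems, the input $x$ has $M$ disjoint *rows* of bits, and row $i$ specifies constraint $i$. We call input coordinates *cells*. A fixed $y$ violates a uniformly random row with probability $1/2$. Call $x$ *far* if every $y$ violates more than $2m$ constraints.

**Lemma 8.** A uniform $x$ is far with probability $1-o(1)$. Suppose $C$ accepts only satisfiable inputs, and a subcube $Q$ contains both a far input and an accepted input. Then $\deg(C|_Q)>2m$.

*Proof.* By Hoeffding's inequality and a union bound, $x$ fails to be far with probability at most $2^me^{-m}$.

If $x$ is far, every input within Hamming distance $2m$ of $x$ is unsatisfiable. So $D_HC(x)=0$ whenever $|H|\le2m$. As $C|_Q$ is nonzero, its expansion at $x$ has a monomial of larger degree. ∎

## 3. Satisfiability

Fix $\gamma>0$. Put $b=\lfloor\gamma\log m\rfloor$ and $\varepsilon=\sqrt{\log\log m/\log m}$, and take the scopes and $t$ from Lemma 7. On inputs indexed by $[M]\times\{0,1\}^b$, define
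$$F_m(x)=1\iff\exists y\ \forall i\quad x_{i,\,y|\Gamma_i}=0.$$
This is CNF satisfiability, where each input bit equal to one contributes a clause forbidding one pattern.

**Proposition 9.** Polynomial-size constant-depth circuits for $F_m$ need $(1-O(\varepsilon))m$ guess bits.

*Proof.* Suppose $F_m=\bigvee_{u\in\{0,1\}^w}C_u$. Choose $x$ and $y$ independently and uniformly. Let $Q$ be the subcube through $x$ whose free cells are $T(y)=\{(i,y|\Gamma_i):i\in[M]\}$. It contains a satisfiable input, which some $C_u$ accepts.

If $x$ is far, Lemmas 8 and 5 give $g\in\mathcal G(C_u)$ and $H\subseteq T(y)$ with $t<|H|\le2t$ and $D_Hg(x)=1$.

For a fixed $H$ of this size, the event $H\subseteq T(y)$ is either impossible or determines $y$ on $t$ scopes. Its probability is therefore at most $2^{-(1-\varepsilon)m}$. A union bound over $u,g,H$ and Lemma 6(a) give
$$\tfrac12\le2^w\cdot S\cdot2t(4\Lambda)^{2t}\cdot2^{-(1-\varepsilon)m}.$$
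Since $t\log(4\Lambda)=O(\varepsilon m)$, the result follows. ∎

Here a cell reveals $O(\log m)$ bits of $y$, while counting derivatives costs order $\log\log m$ bits per cell. So this argument cannot reach relative error $o(1/\log m)$.

## 4. Proof of Theorem 2

We now spread each constraint over many cells, any one of which can repair it. Symmetry will force a verifier to have *many* nonzero derivatives on the cells used by a solution. Together they determine almost all of that solution.

### 4.1 The problem

Put
$$\ell=\lceil\log m\rceil,\qquad\varepsilon=\ell^{-A-1},\qquad b=\varepsilon^{-6},\qquad q=2^{\lfloor\gamma\log m\rfloor}.$$
Take the scopes from Lemma 7, so that $t=\lceil7\varepsilon^5m\rceil$. Take $E_1,\dots,E_L$ from (F2) with output length $\log q$, and identify their codomain with $[q]$. Both $b$ and $L$ are polylogarithmic in $m$.

The input has $N=MLq=m^{1+\gamma+o(1)}\le m^2$ cells, indexed by $[M]\times[L]\times[q]$. Write
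$$c_{i,s}(y)=\bigl(i,\ s,\ E_s(y|\Gamma_i)\bigr),$$
and define
$$P_m(x)=1\iff\exists y\in\{0,1\}^m\ \ \forall i\in[M]\quad\bigoplus_{s=1}^Lx_{c_{i,s}(y)}=0.$$
Checking $y$ takes table lookups and parities of polylogarithmically many bits. This can be done in polynomial size and constant depth.

Let $T(y)$ be the set of all $ML$ cells $c_{i,s}(y)$, and put $h=\lfloor\varepsilon m/\ell\rfloor$. For a family $\mathcal H$ of $h$-sets of cells, call $y$ *rich for* $\mathcal H$ if $T(y)$ contains at least $L^h/8$ members of $\mathcal H$.

### 4.2 Few assignments are rich

**Lemma 10.** If $|\mathcal H|\le\ell^{O(h)}$, then at most $2^{O(\varepsilon m)}$ assignments are rich for $\mathcal H$.

*Proof.* Assume $\mathcal H\ne\emptyset$. Choose $0<\theta\le1/2$ with $1/\theta=O(\log\ell)$ and $|\mathcal H|\le2^{h/\theta}$. Put
$$\delta=\Bigl(\frac h{100M}\Bigr)^2,\qquad\kappa=ML\,\delta^{-1/\theta}.$$
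Then $\delta=\Omega(\varepsilon^3)$ and $\kappa=M\cdot m^{o(1)}$.

Let $\nu$ be the uniform distribution on all orderings of members of $\mathcal H$. For a proper initial segment $F$ of such an ordering, let $\nu_F$ be the conditional distribution of the next cell. Put
$$K_F=\{a:\nu_F(a)>1/\kappa\}.$$
There are at most $(N+1)^h$ such sets, each of size at most $\kappa$.

**Claim.** If $y$ is rich, then $|K_F\cap T(y)|>\delta ML$ for some $F$.

Suppose not. Applying Hölder's inequality to the cells of $K_F\cap T(y)$ gives, for every $F$,
$$\sum_{a\in T(y)}\nu_F(a)^\theta\le(\delta ML)^{1-\theta}+ML\kappa^{-\theta}\le2\sqrt\delta\,(ML)^{1-\theta}.$$
Summing one coordinate at a time, we obtain
$$\sum_{\bar a\in T(y)^h}\nu(\bar a)^\theta\le\bigl(2\sqrt\delta\,(ML)^{1-\theta}\bigr)^h.$$
By richness, the left side is at least
$$\frac{h!\,L^h}{8}\bigl(h!\,|\mathcal H|\bigr)^{-\theta}\ge\Bigl(\frac{L\,(h/e)^{1-\theta}}{16}\Bigr)^h.$$
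Hence $\sqrt\delta\ge h/(32eM)>h/(100M)$, a contradiction. This proves the claim.

Fix a rich $y$ and such an $F$. Let $W_i\subseteq[q]$ be the set of last coordinates of the cells of $K_F$ in row $i$.

By the claim, at least $\delta M/2$ rows satisfy $\Pr_s[E_s(y|\Gamma_i)\in W_i]>\delta/2$. At most $4\kappa/(\delta q)\le\delta M/4$ rows have $|W_i|>\delta q/4$. Since $1/b\le\delta/4$, at least $\delta M/4\ge t$ rows satisfy
$$\Pr_s[E_s(y|\Gamma_i)\in W_i]>\frac{|W_i|}q+\frac1b.$$
By (F2), for given $F$ and $i$, fewer than $2^{\sqrt b}$ values of $y|\Gamma_i$ satisfy this inequality.

We can therefore specify $y$ by giving $F$, then $t$ of these rows, then the values on their scopes, and finally the fewer than $\varepsilon m$ uncovered bits. The number of possibilities is at most
$$(N+1)^h\,M^t\,2^{t\sqrt b}\,2^{\varepsilon m}=2^{O(\varepsilon m)}.\qquad∎$$

### 4.3 A verifier makes many assignments rich

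Suppose $P_m=\bigvee_{u\in\{0,1\}^w}C_u$, where we may assume $w\le m$. Let $\mathcal H_u(x)$ consist of all $h$-subsets of sets $H$ such that $|H|\le4h$ and $D_Hg(x)=1$ for some $g\in\mathcal G(C_u)$.

Since $N^{4h}\le2^m$, Lemma 6(b) applies. Take a union bound over the at most $2^wS$ functions $g$. For a $1-o(1)$ fraction of the inputs $x$, we get simultaneously for all $u$
$$|\mathcal H_u(x)|\le2^{4h}S\sum_{j\le4h}2(4\Lambda)^j\binom{3m}j\le\ell^{O(h)}.\tag{1}$$
The last step uses that $\Lambda$ and $m/h$ are polylogarithmic.

For $\omega\in[L]^M$, put $T(y,\omega)=\{c_{i,\omega_i}(y):i\in[M]\}$. For each satisfiable input $z$, fix a guess $u(z)$ with $C_{u(z)}(z)=1$.

Choose $x,y,\omega,\omega'$ independently and uniformly. Obtain $z$ from $x$ by flipping the cell $c_{i,\omega_i}(y)$ in every row that $y$ violates. Given $y,\omega,\omega'$, the input $z$ is uniform among the inputs solved by $y$, because each has exactly $2^M$ preimages. Hence **$(y,z)$ is independent of $(\omega,\omega')$.**

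Let $Q$ be the subcube through $z$ with free cells $T(y,\omega)\cup T(y,\omega')$. It contains $x$. By Lemma 8, $C_{u(z)}$ has degree greater than $2h$ on $Q$ with probability $1-o(1)$. Whenever it does, choose $g$ and $H$ as in Lemma 5 with $r=2h$, by a rule depending only on $u(z)$ and $Q$.

At least one of $T(y,\omega)$ and $T(y,\omega')$ contains $h$ cells of $H$. Exchanging $\omega$ and $\omega'$ while keeping $(y,z)$ preserves the distribution, the subcube $Q$ and the set $H$. So with probability at least $1/2-o(1)$, the set $T(y,\omega')$ contains $h$ cells of $H$. Also $D_Hg(x)=1$, because $x\in Q$. Thus
$$\Pr\bigl[T(y,\omega')\text{ contains a member of }\mathcal H_{u(z)}(x)\bigr]\ge\tfrac12-o(1).\tag{2}$$

Now condition on $x,y,\omega$. This fixes $\mathcal H_{u(z)}(x)$ and leaves $\omega'$ uniform. Each $h$-subset of $T(y)$ lies in $T(y,\omega')$ with probability at most $L^{-h}$. If $y$ is not rich for this family, the event in (2) therefore has conditional probability less than $1/8$. Consequently,
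$$\Pr_{x,y}\bigl[y\text{ is rich for some }\mathcal H_u(x)\bigr]\ge\tfrac38-o(1).$$

By (1), Lemma 10 and the independence of $x$ and $y$, the same probability is at most $o(1)+2^{w+O(\varepsilon m)-m}$. Hence
$$w\ge m-O(\varepsilon m)\ge m-m/\log^Am$$
for large $m$. ∎

## 5. The logical separations

### 5.1 The separations in Theorem 1

Let $\sigma$ have type $(k,f,r)$, and put $c=8f+1$. On the universe $\{0,\dots,n-1\}$, we read a bit string from an interpretation of $\sigma$ as follows. Each $k$-ary relation supplies $n^k$ bits. Each complete block of $c$ consecutive values of a $k$-ary function is a number below $n^c$, and supplies its lowest $\lfloor c\log n\rfloor$ bits. Every string of length
$$m=rn^k+f\lfloor n^k/c\rfloor\lfloor c\log n\rfloor\ \ge\ (f\log n+r-f/c)\,n^k-O(\log n)$$
arises in this way.

Take $P_m$ with $A=2$ and $\gamma=1/(2k)$. Its input, scopes, extractor matrices and numerical parameters occupy $n^{k+1/2+o(1)}$ bits in total. They can be stored in one $(k+1)$-ary relation $I$.

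By (F3), an $\mathrm{ESO}[\sigma]$ sentence $\Phi$ over $\{<,\mathrm{BIT},I\}$ says that the string read from $\sigma$ solves the stored instance. Its behaviour on structures that are not such encodings is irrelevant.

Suppose $\Phi$ is equivalent to an $\mathrm{ESO}[\sigma']$ sentence with built-in relations, where $\sigma'$ has smaller type. Let $f'$ and $r'$ count the $k$-ary functions and relations of $\sigma'$. Then $(f',r')<(f,r)$ lexicographically. Using $\lceil c\log n\rceil$ bits for each block of $c$ function values, we can guess an interpretation of $\sigma'$ with
$$w\le(f'\log n+r'+f'/c)\,n^k+O(n^{k-1}\log n)\le m-n^k/2$$
bits.

Fix the built-in relations and all of the structure except the input to $P_m$. Expanding the first-order quantifiers gives polynomial-size constant-depth circuits for $P_m$ with $w$ guess bits. Since $m/\log^2m=o(n^k)$, this contradicts Theorem 2 for all large $n$. ∎

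### 5.2 Proof of Theorem 4

The inclusions in the first line come from the translations in [7]. Truth values can be represented by two elements, and ${=}(\bar x,y)$ is equivalent to
$$\forall z\,\exists\alpha\,\bigl({=}(\bar x,z,\alpha)\wedge(\alpha\leftrightarrow z=y)\bigr).$$
The other inclusions are trivial.

Given a formula, replace each occurrence of ${=}(\bar x,y)$ by $y=g(\bar x)$, and each occurrence of ${=}(\bar x,\alpha)$ by $\alpha\leftrightarrow R(\bar x)$. Use a fresh symbol each time. By induction on formulas, a team satisfies the original formula exactly when, for some interpretation of the new symbols, all its assignments satisfy the new formula classically.

Thus sentences of $\mathcal{BD}(k,j)$ have polynomial-size constant-depth verifiers with $jn^k$ guess bits. Sentences of $\mathcal D(k,j)$ have such verifiers with $jn^k\lceil\log n\rceil$ guess bits.

In the other direction, encode an instance of $F_m$ with $\gamma=1/(2k)$ as in Section 5.1. Take $m=jn^k$ in the Boolean case and $m=jn^k\lfloor\log n\rfloor$ in the ordinary case. The instance is satisfiable exactly when
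$$\forall\bar u\ \exists\bar x\ \exists v_1\dots\exists v_j\ \Bigl(\bigwedge_{i\le j}{=}(\bar x,v_i)\ \wedge\ \chi(\bar u,\bar x,\bar v)\Bigr).$$
Here $|\bar x|=k$, and the $v_i$ are Boolean or first-order variables holding the assignment bits stored at $\bar x$. The first-order formula $\chi$ says that, if $\bar u$ names a clause of the instance, then one of those bits satisfies it.

By Proposition 9, this sentence needs $(1-o(1))m$ guess bits. In each claimed separation, the smaller logic has at most $(1-\Omega(1))m$ available. For the first line, take $j=1$. ∎

## 6. Absorption

This section is independent of Sections 2–5, and its notation is local. An *arithmetic structure* has universe $\{0,\dots,n-1\}$ and includes $<$ and $\mathrm{BIT}$. We identify tuples with numbers, and subsets of a set $U$ with Boolean assignments to $U$.

**Proposition 11.** Fix $k\ge2$ and a first-order sentence $\varphi(Y,Z)$, where $Y$ and $Z$ are $k$-ary relation symbols. There is a finite list of pairs of formulas with the following property.

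Let $\mathfrak A$ be an arithmetic structure with a distinguished $k$-ary relation $U$ of size at least $n^k/4$. Suppose $\mathfrak A\models\varphi(y,z)$, where $y\subseteq U$ and $z$ is a string of length $\lceil n^{k-1/2}\rceil$. Then there is $y'\subseteq U$ such that some pair on the list defines, in $(\mathfrak A,y')$ with parameters, both $z$ and a set $y^*\subseteq U$ with $\mathfrak A\models\varphi(y^*,z)$.

The proof is a dichotomy. If $y$ satisfies many disjoint short clauses that a decoder can find, those clauses leave room to store $z$. Otherwise $\varphi$ can be simplified until most positions of some large subcube through $y$ are irrelevant, and $z$ can be stored there. The compression idea is in the spirit of [17], and the simplification follows the induction on width in [10].

### 6.1 Definable sampling

Suppose the proposition is false. Enumerate all pairs of formulas, and choose a sequence of instances $(\mathfrak A,y,z)$ whose $i$th member defeats the first $i$ pairs. Their sizes tend to infinity, because on structures of bounded size finitely many formulas with parameters define everything.

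All objects now vary along this sequence. *Definable* means defined by one fixed formula, with parameters that may vary. Constants do not vary. Assertions concern all sufficiently late instances, and we may pass to subsequences. To reach a contradiction, it suffices to find $y'$ such that $z$ and some witness $y^*$ are definable in $(\mathfrak A,y')$.

For constant $K$, a random polynomial of degree less than $K$ over a prime field of size $n^{O(1)}$ gives $K$-wise independent hash values for tuples of a fixed length. Every outcome is definable by (F3), with the coefficients as parameters. We can thus sample definably at any rate that is at least inverse polynomial, up to a factor $1+o(1)$.

For even $K$, the $K$th moment bound shows that a set with $\mu\ge1$ expected sample points is missed with probability $O(\mu^{-K/2})$.

**Lemma 12.** Fix $\eta>0$. The following hold in any expansion of $\mathfrak A$.

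(a) A definable set of size at least $sn^\eta$ admits a definable injection from $[s]$.

(b) Suppose a definable hypergraph has nonempty edges of size at most a constant $w$, and has $\nu$ pairwise disjoint edges. Then it has a definable set of $\Omega(\nu n^{-\eta})$ pairwise disjoint edges.

*Proof.* (a) Hash the set to $[s]$. For large $K$, a union bound shows that some outcome is surjective. Take least preimages.

(b) We use filtering, as in [15]. Put $R=n^{\eta/2}$. We prove the claim for hypergraphs of maximum degree at most $R^j$, by induction on the constant $j$.

First suppose there are at least $\nu R^{j-2}/(8w)$ edges, as is always the case for $j\le2$. Sample edges at rate $1/(4wR^j)$, and keep those that meet no other sampled edge. By pairwise independence, the expected number kept is $\Omega(\nu/R^2)$.

Otherwise, sample at rate $R^{2-j}$. With probability at least $1/2$, at most $\nu/(2w)$ edges are sampled. For large $K$, with probability $1-o(1)$ they cover every vertex of degree greater than $R^{j-1}$. Fix an outcome with both properties, and delete every edge meeting a sampled edge. The remaining hypergraph has maximum degree at most $R^{j-1}$ and at least $\nu/2$ disjoint edges. Apply induction. ∎

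### 6.2 Frames

A *frame* consists of:

- a set $V\subseteq U$ definable in $\mathfrak A$;
- an *advice* string $a$ that begins with $z$ and has length $s\le|V|\,n^{-\Omega(1)}$;
- a set $X\subseteq U$ of size at most $s$, such that $X$ and $y|_X$ are definable in $(\mathfrak A,a)$.

Its *data* are $(\mathfrak A,a,y|_{U\setminus V})$. Its *free variables* are those in $V\setminus X$. Its *cube* consists of the assignments agreeing with $y$ on all other variables.

A frame $(V',a',X')$ *refines* it *with loss* $\eta$ if $V'\subseteq V$, $X'\supseteq X$, $a'$ extends $a$, and
$$|V'|\ge|V|\,n^{-\eta},\qquad|a'|\le sn^\eta.$$
The old data are definable from the new data, and losses add under composition.

Clauses and terms mention each variable at most once. They are *disjoint* if their variable sets are.

**Lemma 13.** Let $\mathcal F$ be a family of bounded-width clauses on $V$ that is satisfied by $y$ and definable from the data of a frame. For every fixed $\eta>0$, it has fewer than $sn^\eta$ pairwise disjoint clauses.

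*Proof.* Suppose otherwise, and let $w$ bound the width. By Lemma 12(a), there is an injection $[s]\to V$ definable in $\mathfrak A$ alone. Call its image $W$.

Discard the clauses meeting $W$, which removes at most $s$ members of any disjoint family. By Lemma 12, the data define a sequence of $2^ws$ disjoint remaining clauses. Split it into $s$ groups of $2^w$ clauses.

A group is satisfied by a fraction at most $(1-2^{-w})^{2^w}<1/2$ of the assignments to its variables. So there is an injection
$$\{\text{satisfying assignments of the group}\}\times\{0,1\}\longrightarrow\{\text{assignments of the group}\}.$$
Fix one for each of the finitely many patterns of widths and signs.

Form $y'$ from $y$ by using these injections to store the $s$ bits of $y|_W$ in the groups, and then writing $a$ on $W$. Only positions in $V$ change.

From $(\mathfrak A,y')$ we can read $a$ and $y|_{U\setminus V}$. We can then define the groups, invert the injections and restore $y$. Thus $y$ and $z$ are definable, contrary to the choice of the sequence. ∎

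**Lemma 14.** Consider a frame and a family of DNFs of constant width $w$ on its free variables. Suppose the family is indexed by tuples and definable from the data. For every $\eta>0$, there is a refinement with loss $\eta$ on whose cube each of these DNFs depends on $O(1)$ variables.

*Proof.* We use induction on $w$, the case $w=0$ being trivial. Discard the DNFs containing an empty term, since they are constant. We may take $\eta$ so small that loss $\eta$ preserves the bound on advice length in the definition of a frame. Put $R=\lceil n^{\eta/8}\rceil$, and let $K$ be a large constant.

Call a DNF $g$ *saturated* if it has $K$ disjoint terms true at $y$. Otherwise, some set $Y_g$ of at most $Kw$ variables meets all its true terms. In that case, let $\mathcal F_g$ consist of the negations of the terms avoiding $Y_g$. These clauses are satisfied by $y$.

Start with $X'=X$. As long as some $\mathcal F_g$ has $R$ disjoint clauses avoiding $X'$, add their variables to $X'$.

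This stops before $s$ steps. Otherwise, append the first $s$ pairs $(g,Y_g)$ to the advice, giving length $O(s\log n)$. The union of the corresponding families is then definable and has $sR$ disjoint clauses, contradicting Lemma 13.

Thus $|X'|=O(sR)$. Append a list of $X'$ and its $y$-values to the advice. For each unsaturated $g$, let $Z_g$ consist of $Y_g$ and the variables of a maximal disjoint subfamily of $\mathcal F_g$ avoiding $X'$. Then $|Z_g|\le(K+R)w$, and every term of $g$ meets $X'\cup Z_g$.

Sample $V'\subseteq V$ at rate $R^{-2}$, with $K$-wise independence. Consider two kinds of failure:

- For saturated $g$, all of its $K$ chosen true terms meet $V'$. This has probability $O(R^{-2K})$.
- For unsaturated $g$, we have $|Z_g\cap V'|\ge K$. This has probability $O(R^{-K})$.

There are only polynomially many DNFs. For large $K$, a union bound and Chebyshev's inequality give an outcome with no failures and $|V'|\ge|V|/(2R^2)$. This yields a refinement with loss $\eta/2$.

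On its cube, every saturated DNF is constantly true. An unsaturated $g$ has width at most $w-1$ after any assignment to the fewer than $K$ free variables in $Z_g$.

Form a new family indexed by all pairs $(g,\rho)$, where $\rho$ assigns fewer than $K$ free variables. Its member at $(g,\rho)$ consists of the terms of width at most $w-1$ that remain after restricting $g$ to the new cube and by $\rho$. This family is definable from the new data, and it includes all the restricted DNFs of the preceding paragraph.

Apply induction to it with loss $\eta/2$. Each unsaturated $g$ is then determined by fewer than $K$ variables and at most $2^K$ functions of $O(1)$ variables each. ∎

### 6.3 Proof of Proposition 11

Interpret $Z$ as $z$. For each tuple $\bar u$, a subformula $\chi(\bar u)$ of $\varphi$ is a Boolean function of the assignment to $U$. We claim that every frame has a refinement of arbitrarily small loss on whose cube each of these functions depends on $O(1)$ variables.

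We use induction on $\chi$, written with $\neg$, $\wedge$ and $\exists$. Atoms and negations are immediate. For a conjunction, refine twice.

For $\exists v\,\chi'(\bar u,v)$, first refine so that every instance of $\chi'$ depends on at most a constant number $w$ of variables. On this cube, $\exists v\,\chi'(\bar u,v)$ is the disjunction of all terms of width at most $w$ that imply $\chi'(\bar u,v)$ for some $v$.

This family of DNFs is definable from the data. To test an implication, it suffices to test the assignments in the cube with at most $2w$ ones among the free variables, and first-order logic can quantify over those. Lemma 14 completes the induction.

Apply the claim to $\varphi$, starting from the frame $(U,z,\emptyset)$, with loss $1/8$. Add the $O(1)$ variables on which $\varphi$ still depends to $X$, and append them and their $y$-values to the advice. Now
$$|V|=\Omega(n^{k-1/8}),\qquad s=O(n^{k-3/8}).$$

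Let $y^*$ be zero on $V\setminus X$ and equal to $y$ elsewhere. It satisfies $\varphi$ and is definable from the data. Form $y'$ from $y$ by writing the advice into $V$, along an injection definable in $\mathfrak A$. Then $(\mathfrak A,y')$ defines the data, and hence $z$ and $y^*$. This is the required contradiction. ∎

### 6.4 Proof of Theorem 3

Let $G,\bar Z$ witness $\varphi$ in a structure $\mathfrak A$ of large size $n$. Number its elements arbitrarily, and put $\ell=\lceil\log n\rceil$. *Reserve* the $O(n\log n)$ argument tuples $(u,v,\dots,v)$ with $u<2\ell+2$.

Let $z$ encode $\bar Z$ and the values of $G$ on reserved tuples. This takes $O(n^{k-1}\log n+n\log^2n)$ bits, which we pad to length $\lceil n^{k-1/2}\rceil$.

If $G$ is a relation, let $U$ be the set of unreserved tuples and put $y=G\cap U$.

If $G$ is a function, pair the elements either as $\{0,1\},\{2,3\},\dots$ or as $\{1,2\},\{3,4\},\dots$. For one of these pairings, at least half of the unreserved tuples have a paired value. Let $U$ be the set of those tuples. On unreserved tuples write $G=G_0+y$, where $G_0$ rounds each paired value down to the smaller member of its pair, and $y\subseteq U$.

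In either case $|U|\ge n^k/4$. By (F3), $\varphi$ translates into a fixed first-order statement about $y,z$ over the expansion of $\mathfrak A$ by $<$, $\mathrm{BIT}$, $U$ and, if present, the graph of $G_0$. Proposition 11 supplies $y'$. Define $G'$ on unreserved tuples by using $y'$ in place of $y$.

We use the reserved tuples of $G'$ to record the numbering. Each holds one bit, so each reserved row $u$ holds a subset of the universe. For a function, the two bit values are named by parameters.

- For $i<\ell$, row $i$ holds the elements whose $i$th binary digit is one.
- For $i<\ell$, row $\ell+i$ holds $\{0,\dots,i\}$.
- Rows $2\ell$ and $2\ell+1$ hold $\{0,\dots,\ell-1\}$ and $\{\ell,\dots,2\ell-1\}$.

With the last two row indices as parameters, $G'$ defines the ordered set of digit positions, and hence $\mathrm{BIT}$ and $<$. With a parameter recording the pairing, it also defines $U$, $G_0$ and $y'$.

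Consequently, some witness for $\varphi$ is definable with parameters in $(\mathfrak A,G')$, by one of finitely many tuples of formulas depending only on $\varphi$. After enlarging the list, this also holds for the finitely many small structures.

Let $\psi$ say that, for some parameters, one of these tuples defines relations and functions of the required kinds that satisfy $\varphi$. We have shown that $\exists G\,\exists\bar Z\,\varphi$ implies $\exists G\,\psi$. The converse is immediate from the definition of $\psi$. ∎

### 6.5 The inclusions in Theorem 1

Suppose $\operatorname{type}(\sigma)=(k,f,r)\le(k',f',r')=\operatorname{type}(\sigma')$.

If $k<k'$, add an unused $k'$-ary symbol of $\sigma'$, and absorb all of $\sigma$ into it by Theorem 3.

If $k=k'$, first absorb any symbols of lower arity into one $k$-ary symbol of $\sigma$. In this step, treat the other $k$-ary symbols, or their graphs, as input relations. If $f=f'$, then $r\le r'$ and we are done. If $f<f'$, encode the $r$ relations by one additional $k$-ary function, using $2^r$ distinct elements as parameters. Structures with fewer elements are handled in first-order logic.

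Together with Section 5.1, this proves Theorem 1. ∎
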